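\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\tO}{\widetilde O}
\newcommand{\tF}{\mathsf{F}}
\newcommand{\tN}{\mathsf{N}}
\newcommand{\tX}{\mathsf{X}}
\DeclareMathOperator{\ramp}{ramp}
\DeclareMathOperator{\odd}{odd}

\title{A Polynomial Lower Bound for Truthful-in-Expectation Mechanisms\\ in Online Combinatorial Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an online combinatorial auction, $m$ items are on sale and $n$ bidders arrive in random order. Each bidder reports a valuation and receives a bundle at once. For XOS valuations, there is an $e$-competitive algorithm if incentives are ignored. For unit-demand valuations, the ratio $e$ is also attained by a truthful mechanism.

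We show that for XOS valuations the cost of truthfulness is polynomial in the number of bidders. Given sufficiently many items, every online mechanism that is truthful in expectation has competitive ratio $\Omega((n/\log n)^{1/3})$. The mechanism may offer arbitrary lotteries, use unlimited computation and communication, and defer all payments to the end. We also give a deterministic truthful mechanism with ratio $2\sqrt n$. The optimal ratio is therefore $n^{\Theta(1)}$ in terms of $n$. Together with a recent upper bound, our result shows that it is $(\log\log m)^{\Theta(1)}$ in terms of $m$.

The proof shows that a truthful mechanism uses up its sample. The bundle of a bidder reveals which other bidders the mechanism has consulted, and an XOS valuation can read this information and act on it.
\end{abstract}

\section{Introduction}

We study a seller who owns a known set of items and meets bidders one at a time, in uniformly random order. Every bidder has a private valuation for bundles of items. The seller must assign a bundle to each bidder on arrival, and wants to maximize the social welfare.

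Each of the two difficulties in this problem is well understood on its own. If all bidders are present together, the VCG mechanism is truthful and optimal. If they arrive online but are honest, the algorithm of Kesselheim, Radke, T\"onnis and V\"ocking~\cite{KRTV} is $e$-competitive for XOS valuations, as good as is possible for a single item. Reiffenh\"auser~\cite{Rei} handled both difficulties together for unit-demand bidders. She runs VCG on the arrived bidders and the unsold items, and proves that these two random sets are independent. The resulting mechanism is $e$-competitive. Her paper ends with the hope that some weaker form of this independency extends to combinatorial auctions. The extension is still listed as an open problem in~\cite{FMMR}, and the best known truthful ratio for XOS bidders is $O(\log\log m)$~\cite{RS}.

Lotteries look like the natural way to close this gap. The algorithm of~\cite{KRTV} gives each bidder the unsold part of a VCG bundle, and each item is unsold with constant probability. One might try to even out availability by discarding items at random, and so obtain a mechanism that is truthful in expectation. Offline, this weaker form of truthfulness has led to optimal guarantees in several settings~\cite{LS,DRY}.

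We prove that no such approach can succeed for XOS valuations. Even truthfulness in expectation costs a factor polynomial in $n$. The obstacle is the reuse of information. An online mechanism protects valuable items by consulting bidders it has already seen. Its decisions affect which items remain, so later bundles carry information about the consulted bidders. We construct valuations whose demand depends on this information in a way that the same bidders can no longer help to predict.

\section{Related Work}

Truthful mechanisms for XOS bidders in random order go back to the $O(\log m)$ bound of Krysta and V\"ocking~\cite{KV}. The work of Dobzinski~\cite{Dob16}, Assadi and Singla~\cite{AS}, and Assadi, Kesselheim and Singla~\cite{AKS} brought the ratio down to $O((\log\log m)^2)$. Rubinstein and Singla~\cite[Theorem~1.2]{RS} recently gave a universally truthful mechanism with ratio $O(\log\log m)$. The $e$-competitive algorithm of~\cite{KRTV} was stated for submodular valuations; for XOS valuations see also~\cite{FMMR,BDLSV}. If the valuations are drawn from known independent distributions, posted prices are $2$-competitive~\cite{FGL}. A ratio of $2+\varepsilon$ is possible with enough samples from each distribution~\cite{DKLRS,RS}.

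Offline impossibility results for combinatorial auctions have to restrict computation or communication, since VCG is available otherwise. Examples are the bound of Dobzinski~\cite{Dob11} for universally truthful mechanisms, that of Dughmi and Vondr\'ak~\cite{DV} for truthfulness in expectation, and the communication separation of Assadi et al.~\cite{AKSW}. Devanur, Sivan and Syrgkanis~\cite{DSS} prove an impossibility in a different online model, where the items arrive over time.

Our proof borrows several ideas. That answers based on a sample allow an adversary to trace the sample, and then to evade it, is the theme of the lower bounds for adaptive data analysis by Hardt and Ullman~\cite{HU} and Steinke and Ullman~\cite{SU}, which build on fingerprinting codes~\cite{BS}. There the adversary is interactive, whereas our valuations are fixed in advance. We hide information by additive secret sharing. Increasing decoy values that cannot be told from the true maximum are familiar from the Byzantine secretary problem~\cite{BGSZ}, and random gaps at widely separated scales are used in~\cite{GST}. Truthfulness enters only through Rochet's cyclic monotonicity~\cite{Roc}.

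\section{Notation and Preliminaries}

\paragraph{Problem Definition}
The bidders are $[n]=\{1,\dots,n\}$ and the set of items is $M$. A valuation $v:2^M\to\mathbb R_{\ge0}$ is \emph{XOS} if it is a maximum of nonnegative additive functions. A monotone $v$ with $v(\emptyset)=0$ is XOS if and only if every $S\subseteq M$ has a \emph{supporting vector}. This is a nonnegative additive function $q$ on $S$ with $q(S)=v(S)$ and $q(T)\le v(T)$ for all $T\subseteq S$. We write $\OPT(I,J)$ for the optimal welfare of the bidders in $I$ from the items in $J$, and $\OPT=\OPT([n],M)$.

\paragraph{Online Mechanisms}
A mechanism knows $n$ and $M$. When a bidder arrives, it learns the bidder's identity and reported valuation, and irrevocably assigns a bundle of unsold items. It may use random coins. Payments may depend on all reports, and we only assume that their expectations are finite. The mechanism is \emph{$\alpha$-competitive} if, for all XOS valuations, its expected welfare under truthful reports and a uniformly random order is at least $\OPT/\alpha$.

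\paragraph{Strategic Setting}
A mechanism is \emph{truthful in expectation} if, for every arrival order and all reports of the others, a truthful report maximizes each bidder's expected value minus payment. The expectation is over the coins. Deterministic truthful mechanisms and universally truthful mechanisms are special cases. We use this property only through the following lemma.

\begin{lemma}\label{lem:exchange}
Consider a mechanism that is truthful in expectation, with arrival order $1,\dots,n$. Let $C$ be uniform on a finite set $\mathcal C$, where each $C$ determines XOS valuations $v_1^C,\dots,v_n^C$. Let $S_t$ be the bundle of bidder $t$ when these are reported. If $\Phi:\mathcal C\to\mathcal C$ is a bijection with $v_i^{\Phi(C)}=v_i^C$ for all $C$ and all $i<t$, then
\[
\E\big[v_t^C(S_t)-v_t^{\Phi(C)}(S_t)\big]\ge0 .
\]
\end{lemma}
\begin{proof}
The distribution of the bundle of $t$ does not depend on later reports, so set those to the zero valuation. Let $S(C)$ and $p(C)$ be the resulting random bundle and expected payment of $t$. The earlier reports are the same under $C$ and $C'=\Phi(C)$. Truthfulness for the valuation $v_t^{C'}$ therefore gives
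\[
\E\, v_t^{C'}(S(C'))-p(C')\ \ge\ \E\, v_t^{C'}(S(C))-p(C).
\]
Average over $C$. Since $C'$ is also uniform, the payments cancel and the claim follows.
\end{proof}

\section{Our Results}

\begin{theorem}\label{thm:main}
For all sufficiently large $n$ and all $m\ge 2^{2^{n^2}}$, every online mechanism for $n$ XOS bidders and $m$ items that is truthful in expectation has competitive ratio $\Omega\big((n/\log n)^{1/3}\big)$.
\end{theorem}

We construct one distribution over instances on which the bound holds for every fixed arrival order. It thus persists if the mechanism knows the distribution and chooses the order in advance. A polynomial dependence on $n$ is also sufficient.

\begin{theorem}\label{thm:upper}
For all $n$ and $m$, there is a deterministic truthful online mechanism for XOS bidders with competitive ratio at most $2\sqrt n$.
\end{theorem}

Taking $n=\lfloor\sqrt{\log_2\log_2m}\rfloor$ in Theorem~\ref{thm:main} gives a lower bound of $(\log\log m)^{1/7}$ for large $m$. The $O(\log\log m)$ ratio of~\cite{RS} is therefore optimal up to the exponent, even among mechanisms that are only truthful in expectation.

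The proof of Theorem~\ref{thm:main} rests on a counterpart to the independency lemma of~\cite{Rei}. Informally, it says the following.

\begin{quote}
\emph{A bid can be made conditional on the set of bidders on whom the mechanism's decisions depend, in such a way that a truthful mechanism must serve it as often as an ordinary bid.}
\end{quote}

The precise statement is Lemma~\ref{lem:dependency}.

\section{The Mechanism}

We begin with Theorem~\ref{thm:upper}, which shows the tradeoff behind the lower bound. The mechanism applies VCG to the unsold items as in~\cite{Rei}, but it never consults a bidder twice.

Let $b=\lfloor\sqrt n\rfloor$. Split the first $b^2$ arrivals into $b$ consecutive blocks of size $b$. Only the last bidder of each block can receive items. Let $I_r$ be the set of bidders in block $r$, let $i$ be its last bidder, and let $J_r$ be the set of items still unsold. Compute an optimal allocation of $J_r$ to $I_r$, breaking ties in a way that does not depend on the order within the block. Bidder $i$ receives the bundle $S$ that this allocation specifies, and pays
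\[
\OPT(I_r\setminus\{i\},J_r)-\OPT(I_r\setminus\{i\},J_r\setminus S).
\]

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The price of each bundle is independent of the report of $i$, and $S$ maximizes reported value minus price. So the mechanism is truthful.

Condition on the sets $I_1,\dots,I_b$. The last bidders of the blocks are then independent and uniform. Given $J_r$, block $r$ yields expected welfare $\OPT(I_r,J_r)/b$ and sells each item with probability at most $1/b$. Hence every item lies in $J_r$ with probability at least $1-(r-1)/b$. Let $(O_i)_i$ be an optimal allocation of all items to all bidders. Its supporting vectors show that
\[
\E[\OPT(I_r,J_r)\mid I_1,\dots,I_b]\ \ge\ \Big(1-\frac{r-1}b\Big)\sum_{i\in I_r}v_i(O_i).
\]
The last sum has expectation $(b/n)\OPT$. Summing over $r$, the expected welfare is at least $\frac{b+1}{2n}\OPT\ge \OPT/(2\sqrt n)$.
\end{proof}

\section{The Dependency Property}

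In our instances, almost all welfare comes from ordinary demand for groups of items, which we call packs. In addition, bidders have \emph{locked bids} of negligible total value. The item that a locked bid asks for is split into secret shares, associated with other bidders. Each digit of the share of bidder $s$ is encoded in three packs of the bid's owner. The three packs look alike, except that the items of one carry an additional locked bid involving $s$. If the mechanism reacts to this difference, the owner's bundle shows which pack is the odd one, and the owner's valuation can read off the digit. The construction is recursive, and proceeds in \emph{generations}.

\subsection{Assumptions and Definitions}

Throughout, $n$ is sufficiently large, and
\[
k=\lfloor(n/\ln n)^{1/3}\rfloor,\qquad h=\lceil 8n/k^2\rceil,\qquad Q=n^4,\qquad L=Q^{k+2},\qquad \Gamma=nk .
\]
The generations are $[\Gamma]$. Each generation has $L$ \emph{levels} of value.

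\begin{definition}
A \emph{mark} is a tuple $\mu=(\tX,i,D,\lambda)$ with a type $\tX\in\{\tF,\tN\}$, an owner $i\in[n]$, a set $D\subseteq[n]\setminus\{i\}$ and a level $\lambda\in[L]$. It \emph{involves} the bidders in $D\cup\{i\}$. A \emph{pattern} is a set of marks.

A \emph{kind} is a tuple $\kappa=(\gamma,\omega,i,\lambda)$ with a generation $\gamma$, a pattern $\omega$, a buyer $i\in[n]$ and a level $\lambda\in[L]$. For $\mu\notin\omega$, let $\kappa+\mu$ be the kind obtained by adding $\mu$ to $\omega$. If $\mu$ involves a bidder $s\ne i$, the pair $(\kappa,\kappa+\mu)$ is an \emph{$\tN$-test for $s$}. If moreover the level of $\mu$ is below $\lambda$, the pair is also an \emph{$\tF$-test for $s$}.
\end{definition}

Thus $\tF$-tests concern only marks whose value is far below that of the buyer, while $\tN$-tests concern nearby and higher values as well.

There are $K_0=n2^nL$ marks. Let $K$ be the number of kinds, so that $2^{2^n}\le K\le 2^{2^{O(n)}}$. Put $\delta=1/(2n^2K_0)$ and $B=K^c$, where $c$ is a sufficiently large absolute constant. The notation $\tO$ hides factors $K^{O(1)}$ whose exponent does not depend on $c$. In particular, $1/\delta$ and the number of tests are $\tO(1)$, and each of the finitely many error terms $\tO(1/B)$ below is at most $n^{-2}$. The values are
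\[
a_\gamma=B^{(7L)^\gamma},\qquad w(\gamma,\lambda)=a_\gamma^{\lambda},\qquad W=w(\Gamma,L).
\]
For a kind $\kappa$ of generation $\gamma$ and level $\lambda$, we write $w(\kappa)=w(\gamma,\lambda)$.

The set of items is the group $M=\mathbb Z_3^d$ with $d=\lceil\log_3W^9\rceil$. We have $\log d=O(nk^2\log n)=o(n^2)$. Hence $d\le B$ and $|M|\le 2^{2^{n^2}}$. For larger $m$, add items that no valuation depends on.

The next definition describes the patterns on the items that carry the welfare. Its details matter only in Section~\ref{sec:proof}.

\begin{definition}\label{def:attack}
An \emph{attack} consists of the following independent random choices.
\begin{itemize}
\item Each bidder draws a uniform label from $[2k]$. The bidders with label $r$ form the set $G_r$. A bidder whose label exceeds $k$ is \emph{idle}.
\item Let $\theta_0=0$ and $\theta_r=\theta_{r-1}-h+\xi_r$ for $r\in[k]$. The $\xi_r$ are geometric, with $\Pr[\xi_r=u]=\rho(1-\rho)^u$ for $u\ge0$, where $\rho=1/(30h)$.
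\item Let $\ell_0=1$. For $r\in[k+1]$, the gap $\ell_r-\ell_{r-1}$ is uniform on $[Q^{k+2-r}]$.
\end{itemize}
\emph{Stage} $r\in[k]$ consists of all marks $(\tF,i,D,\ell_r)$ with $i\in G_r$ and $|D\cap G_r|\ge\theta_r$. The attack's pattern $\omega$ is the union of the stages, and its \emph{final level} is $\ell=\ell_{k+1}$. For a kind $\kappa=(\gamma,\omega',i,\lambda)$, put
\[
\pi(\kappa)=\Pr[\omega=\omega',\ \ell=\lambda\mid i\text{ is idle}].
\]
\end{definition}

Note that $\ell+2n\le L$. If $\pi(\kappa)>0$, then all marks of $\kappa$ have a level below that of $\kappa$.

A \emph{pack} of kind $\kappa=(\gamma,\omega,i,\lambda)$ is a sequence of items and belongs to bidder $i$. Its items have generation $\gamma$, pattern $\omega$ and \emph{nominal value} $w(\kappa)$.

\begin{definition}\label{def:config}
A \emph{configuration} consists of the following data.
\begin{enumerate}
\item For each generation $\gamma$ and pattern $\omega$, one item with this generation and pattern, called a \emph{probe}. It lies in no pack.
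\item For each kind $\kappa$, a \emph{root pack} $R_\kappa$ of kind $\kappa$ with $W^2+\lfloor W^6\pi(\kappa)/w(\kappa)\rfloor$ items.
\item For each item $j$ that occurs, say of generation $\gamma$, and each mark $(\tX,i,D,\lambda)$ in its pattern, a \emph{locked bid} $\beta$ with owner $i$, target $j$ and value $w_\beta=w(\gamma,\lambda)$. It has a \emph{share} $\sigma_s\in M$ for each $s\ne i$, and a \emph{lock}.

The lock contains a triple of packs, indexed by $\mathbb Z_3$, for every $s\ne i$, every digit $b\in[d]$, and every $\tX$-test $(\kappa,\kappa+\mu)$ for $s$ with buyer $i$ and generation below $\gamma$. The pack with index $\sigma_s(b)$ has kind $\kappa+\mu$, and the other two have kind $\kappa$. Each of the three has $B^4w_\beta/w(\kappa)$ items.
\end{enumerate}
The items in all these places are distinct elements of $M$. The \emph{mask} of $\beta$ is $z_\beta=j-\sum_{s\in D}\sigma_s$.
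\end{definition}

Rule 3 also applies to the items inside locks. The recursion ends because generations decrease. A lock has $\tO(B)$ packs and total nominal value $\tO(B^5)w_\beta$. The size of each of its packs is an integer and is at most $B^4W\le W^2$.

Define the \emph{weight} of a locked bid $\beta$ as $w_\beta$, plus the nominal value of its lock, plus the weights of all locked bids that target items in its lock. For a bid of generation $\gamma$,
\begin{equation}\label{eq:weight}
\operatorname{weight}(\beta)\le w_\beta\, a_\gamma/B^6 .
\end{equation}
For $\gamma=1$ this holds because the lock is empty. For $\gamma>1$, the lock has $\tO(B^5)w_\beta$ items. By induction, each is the target of at most $K_0$ bids of weight at most $a_{\gamma-1}^{L+1}$. The weight is therefore at most $B^6a_{\gamma-1}^{L+1}w_\beta$, and $B^{12}a_{\gamma-1}^{L+1}\le a_{\gamma-1}^{7L}=a_\gamma$.

There are $\tO(W^6)$ probes and items in root packs, and every weight is at most $W^2$. A configuration thus uses $\tO(W^8)\le|M|$ items, so configurations exist. Our random instance is given by a uniformly random configuration $C$.

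\subsection{The Valuations}

Fix a bundle $S$. For a pack $P$ of kind $\kappa$, put
\[
x_P=|S\cap P|/|P|,\qquad f_P(S)=w(\kappa)\,|P|\,\big(2x_P-x_P^2/2\big).
\]
The marginal value of an item of $P$ under $f_P$ lies between $w(\kappa)$ and $2w(\kappa)$.

Now consider a locked bid $\beta$ with owner $i$ and set $D$. For a triple $\tau$ in its lock, whose packs have fractions $x_0,x_1,x_2$, and for $u\in\mathbb Z_3$, let
\[
\odd_\tau(u)=|x_u-x_{u+1}|-|x_{u+1}-x_{u+2}| .
\]
Let $\ramp(x)=\min\{1,\max\{0,x/\delta-1\}\}$. The evidence that the share of $s$ equals $z\in M$ is
\[
\alpha_s(z)=\ramp\Big(\min_{b\in[d]}\ \max_\tau\ \odd_\tau(z(b))\Big),
\]
where $\tau$ ranges over the triples for $s$ and $b$. The degree to which $S$ activates $\beta$ is
\begin{equation}\label{eq:gate}
g_\beta(S)=\max_{\substack{(z_s)_{s\in D}:\\ z_\beta+\sum_{s\in D}z_s\in S}}\
\Big[\min_{s\in D}\alpha_s(z_s)-\max_{s\notin D\cup\{i\}}\ \max_{z\in M}\alpha_s(z)\Big]_+ .
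\end{equation}
An empty maximum is $0$ and an empty minimum is $1$. Thus $g_\beta(S)\in[0,1]$. If every fraction changes by at most $\eta$, the bracket in~\eqref{eq:gate} changes by at most $8\eta/\delta$.

Let $\Lambda=\tO(B)$ be $1$ plus $8/\delta$ times the largest number of packs in a lock. The valuation of bidder $i$ is
\[
v_i(S)=\sum_{\text{packs $P$ of }i}f_P(S)+\sum_{\text{bids $\beta$ owned by }i}w_\beta\big(\Lambda\,\one[S\ne\emptyset]+g_\beta(S)\big).
\]
It depends on the configuration only through the items in the packs of $i$ and the masks of the bids of $i$. In particular, it does not record which pack of a triple is the odd one.

\begin{lemma}
Every $v_i$ is XOS.
\end{lemma}
\begin{proof}
Adding an item to $S$ can decrease $g_\beta$ only if the item lies in a pack $P$ of the lock of $\beta$. If $P$ has kind $\kappa$, the loss is at most $8w_\beta/(\delta|P|)=8w(\kappa)/(\delta B^4)\le w(\kappa)$, and $f_P$ makes up for it. So $v_i$ is monotone, and clearly $v_i(\emptyset)=0$.

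It suffices to support each summand at a nonempty set $S$. For $f_P$, spread the value evenly over $S\cap P$ and use concavity. For the summand of $\beta$, we divide by $w_\beta$ and define $q$ as follows. Give $8/(\delta|P|)$ to each item of $S\cap P$, for every pack $P$ of the lock. If $g_\beta(S)>0$, add $1$ to the item $z_\beta+\sum_sz_s$ of a maximizer in~\eqref{eq:gate}. The total so far is at most $\Lambda$. Add more anywhere in $S$ until $q(S)=\Lambda+g_\beta(S)$.

For $T\subseteq S$, we have $g_\beta(S)-g_\beta(T)\le q(S\setminus T)$. Indeed, either $S\setminus T$ contains the item of the maximizer, or the maximizer is still feasible for $T$ and its bracket changes by at most $\sum_P 8|(S\setminus T)\cap P|/(\delta|P|)$. Hence $q(T)\le\Lambda+g_\beta(T)$ for nonempty $T\subseteq S$, as required.
\end{proof}

\subsection{The Dependency Lemma}

Fix a mechanism that is truthful in expectation. Permuting the bidders maps configurations bijectively to configurations, so we may assume that the arrival order is $1,\dots,n$. Let $S_t$ be the bundle of bidder $t$. For a kind $\kappa$ with buyer $t$, let
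\[
y(\kappa)=|S_t\cap R_\kappa|/|R_\kappa| .
\]
This is a random variable, determined by the configuration and the coins.

\begin{definition}
Fix a bidder $t$. For a type $\tX$ and a bidder $s\ne t$, let $\Delta^\tX_\gamma(s)$ be the maximum of $|y(\kappa)-y(\kappa+\mu)|$ over all $\tX$-tests for $s$ with buyer $t$ and generation $\gamma$. Let $\Delta^\tX_{<\gamma}(s)=\max_{\gamma'<\gamma}\Delta^\tX_{\gamma'}(s)$. With an independent threshold $U$, uniform on $[\delta,2\delta]$, the \emph{traced sets} are
\[
\tX_{t,\gamma}=\{s\ne t:\ \Delta^\tX_{<\gamma}(s)\ge U\},\qquad \tX\in\{\tF,\tN\}.
\]
\end{definition}

Every $\tF$-test is an $\tN$-test, so $\tF_{t,\gamma}\subseteq\tN_{t,\gamma}$. We first show that locks read the traced sets correctly. The mechanism sees the locks in the reports and could try to treat them specially. The strict concavity of $f_P$ prevents this.

\begin{lemma}\label{lem:read}
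Let $\beta$ be the locked bid for a mark $(\tX,t,D,\lambda)$ on a given probe of generation $\gamma$. With probability $1-\tO(1/B)$, the following holds for all $z\in M$. If the mask of $\beta$ is replaced by $z$, then
\[
g_\beta(S_t)=\one\Big[z+\sum_{s\in D}\sigma_s\in S_t\Big]\cdot\Pr_U[\tX_{t,\gamma}=D]\ \pm\ \tO(1/B).
\]
\end{lemma}
\begin{proof}
Single out one pack $P$ of the lock by specifying $s$, the test, the digit $b$, and its index minus $\sigma_s(b)$. This fixes its kind $\kappa$. Write $R=R_\kappa$ and $w=w(\kappa)\le w_\beta$.

Permute the items among the $|P|+|R|$ places in $P$ and $R$, and let every item keep the locked bids that target it. Each permutation defines a bijection on configurations. It changes only $v_t$, and only the terms $f_P$, $f_R$ and $w_\beta g_\beta$. Put $H=|P||R|/(|P|+|R|)\ge|P|/2$. For the bundle $S_t$, let $\bar x$ be its fraction of $P\cup R$, which the permutation does not change. Then
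\[
|P|x_P^2+|R|x_R^2=(|P|+|R|)\,\bar x^2+H(x_P-x_R)^2 .
\]
Let $x_P',x_R'$ be the fractions after a uniformly random permutation. The variance of the hypergeometric distribution gives
\[
H\,\E(x_P'-x_R')^2=\bar x(1-\bar x)\frac{|P|+|R|}{|P|+|R|-1}\le\frac12 .
\]
Lemma~\ref{lem:exchange}, averaged over the permutations, now yields $\frac w2H\,\E(x_P-x_R)^2\le\frac w4+w_\beta$. Since $x_R=y(\kappa)$, we get
\[
\E(x_P-y(\kappa))^2\le\frac{5w_\beta}{w|P|}=\frac5{B^4}.
\]
By Markov's inequality and a union bound, with probability $1-\tO(1/B)$ all packs $P$ of the lock have $x_P$ within $1/B$ of the value of $y$ at their kind.

Assume that this is the case, and consider a triple $\tau$ for $s$, $b$ and $(\kappa,\kappa+\mu)$. At $u=\sigma_s(b)$ we have $\odd_\tau(u)=|y(\kappa)-y(\kappa+\mu)|\pm4/B$. At the other two indices, $\odd_\tau(u)\le4/B\le\delta$. Hence $\alpha_s$ vanishes except at $\sigma_s$, where it equals $\ramp(\Delta^\tX_{<\gamma}(s))\pm\tO(1/B)$. Only the true shares can contribute to~\eqref{eq:gate}. Since $\ramp(x)=\Pr[U\le x]$, their bracket is $\Pr_U[\tX_{t,\gamma}=D]\pm\tO(1/B)$.
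\end{proof}

The central lemma compares a probe, which bidder $t$ wants only through locked bids, with an item in a root pack of $t$.

\begin{lemma}[Dependency Lemma]\label{lem:dependency}
Let $t$ be a bidder, $\lambda\ge2$ a level, $\tX$ a type, and $\mathcal D$ a family of subsets of $[n]\setminus\{t\}$. Let the pattern $\omega$ be the disjoint union of $\omega_0$, $\omega_1$ and $\omega_2$, where
\begin{itemize}
\item $\omega_1=\{(\tX,t,D,\lambda):D\in\mathcal D\}$, and
\item every mark in $\omega_2$ has an owner later than $t$, or has the form $(\tF,i,D,\lambda)$ with $t\in D$.
\end{itemize}
Let $j$ be the probe with generation $\gamma$ and pattern $\omega$, and let $\kappa=(\gamma,\omega_0,t,\lambda-1)$. Then
\[
\Pr[j\in S_t]\ \ge\ \E\big[y(\kappa)\,\one[\tX_{t,\gamma}\in\mathcal D]\big]-n^{-2}.
\]
\end{lemma}
\begin{proof}
We describe two ways to move a locked bid $\beta$ from its target $j_1$ to an item $j_2$ of the same generation that does not carry its mark.

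A \emph{direct move} changes the target and keeps the shares and the lock. This changes the mask of $\beta$, and so changes the owner's valuation by at most $w_\beta$ on every bundle.

A \emph{silent move} is available if $t$ lies in the set $D$ of $\beta$. It changes the target and adds $j_2-j_1$ to the share $\sigma_t$, so that the mask stays the same. The lock must then be brought in line with the new share. Consider a triple for $t$, with test $(\kappa',\kappa'+\mu)$, whose digit has changed. The mark $\mu$ sits on the items of one pack $P$ and must now sit on those of another pack $P'$. For every position, move the bid with mark $\mu$ from the item of $P$ to the corresponding item of $P'$. The mark $\mu$ involves $t$. We move these bids directly if $t$ owns them, and silently otherwise. The recursion ends because generations decrease.

In a silent move, all items stay in their packs, and only masks of bidder $t$ change. Hence only $v_t$ changes. By induction, it changes by at most the weight of $\beta$, and the move is undone by the silent move back.

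If $\beta$ has type $\tF$, a silent move is much cheaper. In each of its tests, the level of $\mu$ is below that of $\kappa'$. By~\eqref{eq:weight}, every bid moved inside its lock has weight at most $w(\kappa')/B^6$. The lock has nominal value $\tO(B^5)w_\beta$, so $v_t$ changes by only $\tO(w_\beta/B)$.

Now fix a position $\nu$ in $R_\kappa$, and let $j_\nu$ be the item in that position. Define a map $\Phi_\nu$ as follows. Move all bids with marks in $\omega_1\cup\omega_2$ from $j$ to $j_\nu$. Do so directly if the owner is $t$ or later, and silently otherwise. Then put $j$ in position $\nu$ of $R_\kappa$ and make $j_\nu$ the probe. The result is a configuration, and applying $\Phi_\nu$ again restores the original one. The valuations of the bidders before $t$ do not change.

Put $w=w(\gamma,\lambda)$. The silent moves change $v_t$ by $\tO(w/B)$. Replacing one item of $R_\kappa$ changes it by at most $2w(\kappa)\le2w/B$. The only other change to $v_t$ is that the masks of the bids from $\omega_1$ are shifted by $j_\nu-j$. Lemmas~\ref{lem:exchange} and~\ref{lem:read} therefore give
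\[
\E\Big[\Pr_U[\tX_{t,\gamma}\in\mathcal D]\cdot\big(\one[j\in S_t]-\one[j_\nu\in S_t]\big)\Big]\ge-\tO(1/B).
\]
The average of $\one[j_\nu\in S_t]$ over all positions $\nu$ is $y(\kappa)$, and the claim follows.
\end{proof}

\section{Implications and Proof Outline}

We measure how well bidder $t$ is served in generation $\gamma$ by
\[
Y_{t,\gamma}=\sum_\kappa\pi(\kappa)\,y(\kappa)\in[0,1],
\]
where $\kappa$ ranges over the kinds with buyer $t$ and generation $\gamma$.

\begin{lemma}\label{lem:welfare}
In every configuration, $\OPT\ge n\Gamma W^6$, and the welfare of the mechanism is at most $W^6\big(1+2\sum_{t,\gamma}Y_{t,\gamma}\big)$.
\end{lemma}
\begin{proof}
Giving all root packs to their buyers yields the first claim. For the second, the terms $f_{R_\kappa}$ contribute at most $2W^6\sum_{t,\gamma}Y_{t,\gamma}+\tO(W^3)$. All other terms contribute at most $\Lambda+2$ times the total weight of the bids on probes and on items of root packs.

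The bids on probes and on the first $W^2$ items of each root pack have total weight $\tO(W^4)$. Every other item of a root pack has a kind $\kappa$ with $\pi(\kappa)>0$. Its marks lie below the level of $\kappa$, so by~\eqref{eq:weight} each bid on it has weight at most $w(\kappa)/B^6$. The total weight of these bids is $\tO(W^6/B^6)$. Finally, $\tO(B)\cdot(W^4+W^6/B^6)\le W^6$.
\end{proof}

The traced sets are defined by earlier generations, but they usually describe the current one as well. Call $(t,\gamma)$ \emph{stable} if there are no $\tX$ and $s$ with $\Delta^\tX_\gamma(s)\ge2\delta>\Delta^\tX_{<\gamma}(s)$. For a pattern $\omega$ and a set $N$ of bidders, let $\omega|_N$ consist of the marks of $\omega$ that involve only bidders in $N\cup\{t\}$.

\begin{lemma}\label{lem:stable}
In every outcome and for every $t$, at most $2n$ pairs $(t,\gamma)$ are unstable. If $(t,\gamma)$ is stable, then for every kind $(\gamma,\omega,t,\lambda)$ each of the following operations changes $y$ by at most $n^{-2}$:
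\begin{enumerate}
\item[(a)] replacing $\omega$ by $\omega|_{\tN_{t,\gamma}}$;
\item[(b)] deleting any set of marks that have level below $\lambda$ and involve a bidder outside $\tF_{t,\gamma}\cup\{t\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each pair $(\tX,s)$ makes at most one generation unstable. If $(t,\gamma)$ is stable and $s\notin\tX_{t,\gamma}\cup\{t\}$, then $\Delta^\tX_{<\gamma}(s)<U\le2\delta$, and hence $\Delta^\tX_\gamma(s)<2\delta$. Delete the marks one at a time. Each step is an $\tX$-test for such a bidder $s$, with $\tX=\tN$ in (a) and $\tX=\tF$ in (b). The total change is at most $2\delta K_0=n^{-2}$.
\end{proof}

Think of $\tN_{t,\gamma}$ as the bidders that the mechanism consults at time $t$, and of $\tF_{t,\gamma}$ as the bidders it has used up. The difference $\tN_{t,\gamma}\setminus\tF_{t,\gamma}$ is its \emph{fresh sample}. We prove two bounds. First, each bidder can be a fresh sample for only a constant amount of service. So only $O(n/k)$ units of service can use more than $k$ fresh samples. Second, with at most $k$ fresh samples, the mechanism cannot foresee the attack, and a probe would be oversold after $O(n/k)$ units of service. Both bounds come from the Dependency Lemma and the fact that a probe is sold at most once.

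\section{Proof of the Main Theorem}\label{sec:proof}

In the first two subsections we fix a generation $\gamma$ and omit it from the subscripts of $Y$, $\tF$ and $\tN$. Let $Z_t$ be the indicator that $(t,\gamma)$ is stable. Every pattern has a probe, so we may choose a probe according to a random attack. This attack is independent of the configuration, the coins and $U$.

\subsection{Expected Size of the Fresh Sample}

\begin{lemma}\label{lem:fresh}
$\sum_t\E\big[Z_t\,Y_t\,|\tN_t\setminus\tF_t|\big]\le3n$.
\end{lemma}
\begin{proof}
Fix a bidder $s$, and let $I_t=Z_t\one[s\in\tN_t\setminus\tF_t]$. Fix an attack with pattern $\omega$ and final level $\ell$. Consider the probe whose pattern is $\omega$ together with the marks
\[
(\tN,i,D,\ell+2i)\qquad\text{for all }i\ne s\text{ and all }D\subseteq[n]\setminus\{i\}\text{ with }s\in D .
\]
For $t\ne s$, apply Lemma~\ref{lem:dependency} with $\lambda=\ell+2t$. Let $\omega_1$ be the added marks owned by $t$, and let $\omega_2$ be the added marks with later owners. The event $\tN_t\in\mathcal D$ is the event $s\in\tN_t$.

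The added marks that remain in $\omega_0$ have level below $\ell+2t-1$ and involve $s$. If $I_t=1$, we may delete them by Lemma~\ref{lem:stable}(b). Since the probe is sold at most once,
\[
\sum_{t\ne s}\E\big[I_t\,y(\gamma,\omega,t,\ell+2t-1)\big]\le1+2/n .
\]

Now average over the attack. The last gap $\ell-\ell_k$ is uniform on $[Q]$ and independent of the other choices. Replacing $\ell+2t-1$ by $\ell$ therefore changes the average of $y$ by at most $2n/Q\le n^{-2}$. Bidder $t$ is idle with probability $1/2$, so the average of $y(\gamma,\omega,t,\ell)$ is at least $Y_t/2$. Hence $\sum_{t\neq s}\E[I_tY_t]\le2(1+3/n)\le3$. Summing over $s$ proves the lemma.
\end{proof}

\subsection{Success of the Attack}

The next lemma concerns only Definition~\ref{def:attack}. It says that, whatever the consulted bidders reveal, bidder $t$ has a good chance of being the one who completes the next stage. If $t$ has label $r\le k$, write $\lambda_t=\ell_r$, and let $\omega^t$ be $\omega$ without the marks of stage $r$ that involve $t$. For $F\subseteq[n]\setminus\{t\}$, let $J_t(F)$ be the indicator that $t$ has a label $r\le k$ and $|F\cap G_r|\ge\theta_r$. Terms multiplied by $J_t(F)$ are zero if $t$ is idle. Put
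\[
p=\frac{\rho}{4ek}=\frac1{120e\,hk}=\Theta(k/n).
\]

\begin{lemma}\label{lem:attack}
Let $F\subseteq N\subseteq[n]\setminus\{t\}$ with $|N\setminus F|\le k$. Let $\varphi$ map pairs of a pattern and a level to $[0,1]$. Then, over a random attack,
\[
\E\big[J_t(F)\,\varphi(\omega^t|_N,\lambda_t-1)\big]\ \ge\ p\,\Big(\E\big[\varphi(\omega|_N,\ell)\mid t\text{ is idle}\big]-\frac1n\Big).
\]
\end{lemma}
\begin{proof}
Let $n_r=|N\cap G_r|$ and $f_r=|F\cap G_r|$. Call stage $r$ \emph{visible} if $n_r>\theta_r$. These quantities do not depend on the label of $t$. Only visible stages contribute marks to $\omega^t|_N$, or to $\omega|_N$ when $t$ is idle.

We need two tail bounds. Call the labels \emph{balanced} if $|n_r-|N|/(2k)|\le h/2$ for all $r\in[k]$. By Bernstein's inequality, this fails with probability at most $2k\exp(-h^2k/(8n))\le n^{-7}$. Next, any given tuple of values of $q$ of the variables $\xi_r$ has probability at most $\rho^q$. So their sum is at most $2qh$ with probability at most
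\begin{equation}\label{eq:geom}
\binom{2qh+q}{q}\rho^q\le\big(e(2h+1)\rho\big)^q\le0.3^q .
\end{equation}
Balanced labels satisfy $n_k\le kh$. Hence stage $k$ is visible with probability at most $n^{-7}+0.3^k$.

Let $\mathcal H_r$ consist of $G_{r'}\setminus\{t\}$, $\theta_{r'}$ and $\ell_{r'}$ for all $r'<r$. Let $\omega_{<r}$ be the set of marks of $\omega|_N$ from the stages before $r$, computed as if $t$ were idle. Let $V_r$ be the event that $r=1$ or stage $r-1$ is visible. Both $\omega_{<r}$ and $V_r$ are determined by $\mathcal H_r$. Put
\[
\psi_r=\one[V_r]\,\varphi(\omega_{<r},\ell_r-1),\qquad \Psi=\sum_{r=1}^k\E\big[\psi_r\,\one[\theta_r\ge f_r]\big].
\]
We compare both sides of the claim with $\Psi$.

\emph{The right-hand side.} Suppose that $t$ is idle and stage $k$ is not visible. Let $r-1$ be the last visible stage, with $r=1$ if there is none. Then $\omega|_N=\omega_{<r}$, the event $V_r$ holds, and $\theta_r\ge n_r\ge f_r$.

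The difference $\ell-(\ell_r-1)$ is at most $3Q^{k+1-r}$ and is independent of the gap $\ell_r-\ell_{r-1}$, which is uniform on $[Q^{k+2-r}]$. So, given all labels, all thresholds and $\ell_1,\dots,\ell_{r-1}$, the distributions of $\ell$ and $\ell_r-1$ have total variation distance at most $3/Q$. Summing over $r$,
\begin{equation}\label{eq:rhs}
\E\big[\varphi(\omega|_N,\ell)\mid t\text{ is idle}\big]\le\Psi+3k/Q+n^{-7}+0.3^k .
\end{equation}

\emph{The left-hand side.} Let $A_r$ be the event that $N\setminus F$ is disjoint from $G_r$. Suppose that $t$ has label $r$, that $V_r$ and $A_r$ hold, that $\theta_r=f_r$, and that no later stage is visible. Then $J_t(F)=1$. Stage $r$ is not visible, because $n_r=f_r=\theta_r$. Thus $\omega^t|_N=\omega_{<r}$, and the random variable on the left equals $\psi_r$.

Condition on the labels of the bidders other than $t$, on all levels, and on $\theta_1,\dots,\theta_{r-1}$. Assume that the labels are balanced and that $V_r$ and $A_r$ hold. Then $f_r=n_r\ge\theta_{r-1}-h$. Since the geometric distribution is memoryless,
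\[
\Pr[\theta_r=f_r]=\rho\,\Pr[\theta_r\ge f_r].
\]
Given $\theta_r=n_r$, stage $r+q$ can be visible only if $\xi_{r+1}+\dots+\xi_{r+q}<(q+1)h\le2qh$. By~\eqref{eq:geom}, this happens for some $q\ge1$ with probability at most $3/7<1/2$. Independently, $t$ has label $r$ with probability $1/(2k)$. The left-hand side is therefore at least
\[
\frac\rho{4k}\sum_{r=1}^k\Big(\E\big[\psi_r\,\one[A_r]\,\one[\theta_r\ge f_r]\big]-n^{-7}\Big).
\]

Given $\mathcal H_r$ and $\ell_r$, the value $\psi_r$ is fixed, and the unrevealed labels of the bidders in $N$ are independent and uniform on $\{r,\dots,2k\}$. The event $A_r$ depends on the labels in $N\setminus F$. The event $\theta_r\ge f_r$ depends on the labels in $F$ and on $\xi_r$. The two events are thus conditionally independent, and $A_r$ has conditional probability at least $(1-\frac1{k+1})^k\ge1/e$. Hence the left-hand side is at least $p(\Psi-ekn^{-7})$. Together with~\eqref{eq:rhs}, this proves the lemma.
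\end{proof}

\begin{lemma}\label{lem:small}
$\sum_t\E\big[Z_t\,Y_t\,\one[|\tN_t\setminus\tF_t|\le k]\big]\le3/p$.
\end{lemma}
\begin{proof}
Fix an attack and consider the probe with its pattern $\omega$. For a bidder $t$ with label $r\le k$, apply Lemma~\ref{lem:dependency} with $\lambda=\ell_r$ and $\omega_0=\omega^t$. Here $\omega_1$ consists of the marks owned by $t$, and $\omega_2$ of the other marks of stage $r$ that involve $t$. The event $\tF_t\in\mathcal D$ is the event $J_t(\tF_t)=1$.

Let $I_t=Z_t\one[|\tN_t\setminus\tF_t|\le k]$. Since the probe is sold at most once, Lemma~\ref{lem:stable}(a) gives
\[
\sum_t\E\big[I_t\,J_t(\tF_t)\,y(\gamma,\omega^t|_{\tN_t},t,\lambda_t-1)\big]\le1+2/n .
\]

Now average over the attack. Fix the configuration, the coins and $U$, and suppose that $I_t=1$. Apply Lemma~\ref{lem:attack} with $F=\tF_t$, $N=\tN_t$ and $\varphi(\omega',\lambda)=y(\gamma,\omega',t,\lambda)$. By Lemma~\ref{lem:stable}(a) again, the conditional expectation on its right-hand side is at least $Y_t-n^{-2}$. Hence
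\[
p\sum_t\E\big[I_t(Y_t-2/n)\big]\le1+2/n ,
\]
and so $\sum_t\E[I_tY_t]\le(1+2/n)/p+2\le3/p$.
\end{proof}

\subsection{Proof of the Competitive Ratio}

For each generation, Lemmas~\ref{lem:fresh} and~\ref{lem:small} give
\[
\sum_t\E[Z_tY_t]\le\frac{3n}k+\frac3p=O(n/k).
\]
By Lemma~\ref{lem:stable}, at most $2n^2=2\Gamma n/k$ pairs $(t,\gamma)$ are unstable. Thus $\sum_{t,\gamma}\E[Y_{t,\gamma}]=O(\Gamma n/k)$. By Lemma~\ref{lem:welfare}, the expected welfare is $O(n\Gamma W^6/k)$, while $\OPT\ge n\Gamma W^6$ in every configuration.

This holds for every arrival order, and hence for a random one. So there is a configuration on which the mechanism obtains, in expectation over the order and its coins, only an $O(1/k)$ fraction of $\OPT$. Since $k=\Theta((n/\log n)^{1/3})$, Theorem~\ref{thm:main} follows. \qed

\section{Discussion and Outlook}

The online restriction is needed in one place, the proof of Lemma~\ref{lem:fresh}. There, higher bids of later bidders are moved away from the probe without the mechanism noticing. The items that an online mechanism can offer to a high bidder must depend on earlier, much lower bids, and this dependence is what the $\tF$-tests detect. In the matching problem, a bundle is a single item and leaves no room for a lock.

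\paragraph{Submodular Valuations}
Our valuations are XOS but not submodular, because the items in a lock can increase the marginal value of its target. The lower bound applies to every class that contains XOS, such as subadditive valuations. It does not settle the submodular case, which is the example named in~\cite{Rei}. There, the value of a single item bounds all its marginal values, and it is not clear that a bid can be hidden.

\paragraph{The Exponent}
A gap remains between $(n/\log n)^{1/3}$ and $\sqrt n$. Lemma~\ref{lem:fresh} matches the tradeoff in our mechanism, which serves $\sqrt n$ bidders with $\sqrt n$ fresh samples each. The loss is in Lemma~\ref{lem:attack}. An attack that succeeds with probability $\Omega(1/\sqrt n)$ against $\sqrt n$ fresh samples, and still fits the Dependency Lemma, would close the gap.

\paragraph{Weaker Incentive Guarantees}
We require exact truthfulness for each arrival order. The proof exploits very small differences in utility, so it says nothing about approximate truthfulness with a constant error. It also does not cover mechanisms that are truthful only in expectation over the arrival order.

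\section{Conclusion}

For XOS bidders in random order, honest reports allow a competitive ratio of $e$. We have shown that the best ratio with strategic bidders is polynomial in $n$, even for truthfulness in expectation and with unlimited resources. The optimal truthful guarantee for bipartite matching therefore does not extend to XOS auctions with any constant. The reason is that a truthful mechanism cannot keep consulting the same sample without revealing it through its allocations.

\end{document}
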